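\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\W}{\ensuremath{\mathcal W}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Undo}{\textup{\textsc{Undo}}}
\newcommand{\Pair}{\textup{\textsc{Pair}}}

\title{PAC stabilizing \W-games:\\ a sharp threshold for bounded distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding stable outcomes of Hedonic Games (HGs) from sampled coalitions, when the probabilities of any two coalitions differ by a factor of at most $\lambda$. Fioravanti, Flammini, Kodric and Varricchio showed that \W-games without ties can be PAC stabilized in this setting, at a cost polynomial in $\lambda$. We remove the assumption on ties and find the exact range of $\lambda$: \W-games with $n$ players are efficiently PAC stabilizable if and only if $\limsup_n \frac1n\log_2\lambda(n)<1$. We also reduce the worst-case dependence of the sample size on $\lambda$ and the error $\eps$ from $\lambda^6/\eps^3$ to $\lambda/\eps$, which is optimal. The proof rests on two structural results. Every \W-game has a partition with fewer than $n^2$ blocking coalitions, computable in polynomial time, and its core can be solved in time $3^n\poly(n)$. Finally, we show that Anonymous HGs are not efficiently PAC stabilizable even under the uniform distribution, and we give a conditional barrier for Additively Separable and Fractional HGs.
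\end{abstract}

\section{Introduction}
In a Hedonic Game (HG)~\citep{DG80}, players are to be divided into coalitions, and each of them cares only about the members of her own coalition. A partition is \emph{core-stable} if no group of players would all gain by leaving it and forming a coalition together.

\citet{SZ17} asked how much stability can be achieved when preferences are observed only on a random sample of coalitions. In their model of \emph{PAC stabilizability}, an algorithm must either return a partition that a fresh sample blocks with probability less than $\eps$, or correctly report that the core is empty. Under arbitrary distributions this is impossible for several basic classes. One of them is the class of \W-games, in which a coalition is worth as much as its worst member.

\citet{FFKV23a} therefore considered \emph{$\lambda$-bounded} distributions, under which no coalition is more than $\lambda$ times as likely as another. Their main theorem says that \W-games without ties are efficiently PAC stabilizable under such distributions. For $n$ players and confidence $1-\delta$, their algorithm uses $O(\lambda^6\eps^{-3}\log(n/\delta))$ samples in the worst case.

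This leaves several questions. Ties are excluded for a reason: the proof calls an exact algorithm for the core, and with ties deciding whether the core is empty is NP-hard~\citep{CH04}. The sample size grows polynomially with $\lambda$, so the theorem does not tell us where the transition from bounded to arbitrary distributions takes place. The Anonymous, Additively Separable and Fractional classes were also left open.

\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:main}, is that \W-games, with or without ties, are efficiently PAC stabilizable under $\lambda(n)$-bounded distributions if and only if
\[
\limsup_{n\to\infty}\frac{\log_2\lambda(n)}{n}<1 .
\]
Here efficiency means polynomial in $n$, $1/\eps$ and $\log(1/\delta)$, with no dependence on $\lambda$. Quantitatively, $O(n^2\lambda\eps^{-1}\log(n/\delta))$ samples always suffice. The factor $\lambda$ disappears once $\eps\ge 4n^2\lambda/2^n$. For $\eps\le\lambda/(2^n+5\lambda)$ and $\delta\le1/4$, we determine the sample complexity up to a factor $O(n^2\log n)$.

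We first prove two facts about \W-games with known preferences. A partition with fewer than $n^2$ blocking coalitions always exists and can be found in polynomial time (Theorem~\ref{thm:few}). Moreover, the core can be solved in time $3^n\poly(n)$ even with ties (Theorem~\ref{thm:exact}). A single-exponential bound of this kind is necessary for efficient PAC stabilizability, as observed by \citet{FFKV23a}.

We then turn to the other classes. For Anonymous HGs the answer is negative, already under the uniform distribution and without complexity assumptions. For Additively Separable and Fractional HGs we do not settle the question, but show that a positive answer would give a single-exponential algorithm for Subgraph Isomorphism. The proof of this last result is in the Appendix.

\subsection{Related Work}
PAC stability was developed further by \citet{ISZ19} and \citet{JZ20}. The closest sequel to \citet{FFKV23a} is \citet{FFKV23b}, which constructs partitions blocked by a $2^{-\Omega(n^{1/3})}$ fraction of coalitions in Simple Fractional and Anonymous HGs. Theorem~\ref{thm:anon} shows that the exponent $1/3$ is optimal for Anonymous HGs. For general background on HGs, see \citet{AS16}.

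\W-games are closely tied to the Stable Roommates problem. Minimizing the number of blocking pairs there is hard to approximate~\citep{ABM06}, and some instances force a player into $\Omega(\log n)$ blocking pairs~\citep{GM26}. Theorem~\ref{thm:few} gives a matching with at most $n\log_2 n$ blocking pairs in every instance. Its proof combines the odd cycles and proposal sequences of \citet{Tan91} and \citet{TH95} with the blossoms of \citet{Edm65} and the union-by-size rule.

Stable matchings are at most exponentially many~\citep{KOW18,KWY26}. Recently, \citet{MT26} found a maximum weakly stable marriage with ties and $k$ agents per side in time $22.74^k\poly(k)$. Our method gives $9^k\poly(k)$ for that problem. It counts by deleting and reinserting an element of small degree, an idea used for triangulations by \citet{SS03} and for rectangulations by \citet{ABP06}.

\section{Preliminaries}
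Let $N$ be a set of $n\ge2$ players. A \emph{coalition} is a non-empty subset of $N$, and player $i$ has a value $v_i(S)$ for each coalition $S\ni i$. For a partition $\pi$ of $N$, let $\pi(i)$ be the part containing $i$. A coalition $S$ \emph{blocks} $\pi$ if $v_i(S)>v_i(\pi(i))$ for all $i\in S$. The \emph{core} consists of the partitions that no coalition blocks. \emph{Solving the core} means finding such a partition or reporting that none exists. Comparing two values takes unit time.

\subsection{Classes of Hedonic Games}
Suppose that each player $i$ assigns a value $v_i(j)$ to each $j\ne i$. In a \emph{\W-game}, $v_i(S)=\min_{j\in S\setminus\{i\}}v_i(j)$ for $|S|\ge2$. The value $v_i(i):=v_i(\{i\})$ is arbitrary, and we do not assume that it is known. The game has \emph{no ties} if, for each $i$, the values $v_i(j)$, $j\in N$, are distinct.

In an \emph{Additively Separable} HG, $v_i(S)=\sum_{j\in S\setminus\{i\}}v_i(j)$, and in a \emph{Fractional} HG this sum is divided by $|S|$. In an \emph{Anonymous} HG, $v_i(S)$ depends only on $i$ and $|S|$.

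\subsection{PAC Stabilizing under Bounded Distributions}
A distribution $\D$ on coalitions is \emph{$\lambda$-bounded} if $\D(S)\le\lambda\D(T)$ for all coalitions $S,T$. In that case $\D(S)\le\lambda/(2^n-1)\le2\lambda/2^n$. A partition is \emph{$\eps$-stable} if $S\sim\D$ blocks it with probability less than $\eps$.

Let $\eps,\delta\in(0,1)$. An algorithm receives $m$ independent coalitions from an unknown $\D$, each labeled with the values of its members. It \emph{$(\eps,\delta)$-stabilizes} the game if, with probability at least $1-\delta$, it returns an $\eps$-stable partition or truthfully reports that the core is empty. A class is \emph{efficiently PAC stabilizable} under a family of distributions if one algorithm does this for all its games, all distributions in the family and all $\eps,\delta$, with sample size and time polynomial in $n$, $1/\eps$ and $\log(1/\delta)$.

Our sample lower bounds use a quantitative form of the indistinguishability argument of \citet{SZ17}.

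\begin{lemma}\label{lem:two}
Suppose that $H_0$ has no $\eps$-stable partition under $\D$, that $H_1$ has a non-empty core, and that the coalitions whose labels differ in the two games have total probability $p\in(0,\frac12]$. An algorithm that $(\eps,\delta)$-stabilizes both games needs $m\ge\frac1{2p}\ln\frac1{2\delta}$ samples.
\end{lemma}
\begin{proof}
Run it on both games with the same coalitions and random bits. With probability $(1-p)^m\ge e^{-2pm}$ the inputs coincide, and then so do the outputs. The only answer that can be correct for $H_0$ is that the core is empty, and this is wrong for $H_1$. Hence $2\delta\ge e^{-2pm}$.
\end{proof}

\subsection{Cutoff Profiles}
Fix a \W-game. Let $L_i$ list the players $j$ with $v_i(j)>v_i(i)$ by non-increasing value, with ties broken arbitrarily, followed by $i$ herself.

\begin{definition}
A \emph{profile} $c$ chooses a \emph{cutoff} $c(i)\in L_i$ for each player $i$. Player $i$ \emph{wants} $j$ if $j$ strictly precedes $c(i)$ in $L_i$. She \emph{accepts} $j$ if she wants $j$ or $j=c(i)$. A \emph{conflict} is a pair of players who want each other. A partition $\pi$ \emph{meets} $c$ if $v_i(\pi(i))\ge v_i(c(i))$ for all $i$.
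\end{definition}

\begin{lemma}\label{lem:cut}
If $\pi$ meets $c$, then every coalition blocking $\pi$ has at least two members, and any two of them are in conflict. Conversely, a partition that no singleton or pair blocks meets some conflict-free profile.
\end{lemma}
\begin{proof}
If $S$ blocks $\pi$ and $i\in S$, then $v_i(S)>v_i(c(i))\ge v_i(i)$. So $S\neq\{i\}$, and $i$ wants every other member of $S$.

For the converse, let $c(i)$ be the first entry of $L_i$ of value at most $v_i(\pi(i))$. It exists because $\{i\}$ does not block. Any conflict would be a blocking pair.
\end{proof}

\section{Almost Stable Partitions of \W-games}
In this section we prove the following result, which holds whether or not the core is empty.

\begin{theorem}\label{thm:few}
Given a \W-game, possibly with ties, one can compute in polynomial time a partition into pairs and singletons with at most $n(n-1)$ blocking coalitions, of which at most $n\log_2n$ are pairs.
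\end{theorem}

Players will move down their lists as in a proposal algorithm. When the proposals close an odd cycle, we contract it and allow one of its players to create conflicts inside it. This player is chosen so that the conflicts contain few cliques.

\subsection{Blossoms}
We maintain a profile $c$ and a partition of $N$ into \emph{blossoms}. Each blossom $X$ has a \emph{root} $r(X)\in X$. Initially the blossoms are singletons and each $c(i)$ is the first entry of $L_i$.

For distinct blossoms, there is an \emph{arc} $X\to Y$ if the player $j=c(r(X))$ lies in $Y$ and accepts $r(X)$. The arc is \emph{tight} if $j=r(Y)$ and $c(j)=r(X)$. In that case $Y\to X$ is a tight arc as well. Blossoms are built by two operations.
\begin{itemize}
\item An \emph{advance} of $X$ moves the cutoff of $r=r(X)$ to the next entry of $L_r$. It is allowed if $c(r)\ne r$, and either $c(r)\in X$ or $c(r)$ does not want $r$.
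\item A \emph{contraction} replaces the blossoms on a directed cycle of odd length at least $3$ by their union. The new root is the root of a largest blossom on the cycle.
\end{itemize}

The \emph{history} of a blossom records the cycle from which it was contracted, if any, the histories of the blossoms on that cycle, and its own subsequent advances. The operation $\Undo(Y)$ cancels the last operation of $Y$ and deletes it from the history. Thus it either moves the cutoff of $r(Y)$ back by one entry or splits $Y$ into its cycle.

The cutoffs inside a blossom are always those produced by its history. In particular, at a split they are the same as they were at the contraction, so the arcs of the cycle are present again.

\begin{lemma}\label{lem:blossom}
The following hold after any sequence of these operations.
\begin{enumerate}[a)]
\item No conflict joins two different blossoms.
\item For every blossom $X$ and every $x\in X$, the set $X\setminus\{x\}$ can be divided into pairs of players who accept each other.
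\item If $X\to Y$ is not tight, then $Y$ has a non-empty history. After $\Undo(Y)$, there is an arc from $X$ to the blossom containing $c(r(X))$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) There are no conflicts initially. An advance creates conflicts only inside its blossom, and the other operations create none. When a blossom splits, there is no conflict between its pieces, since there was none when they were contracted.

b) We use induction on the history. The claim is trivial for singletons, and an advance only enlarges the set of players that the root accepts. Consider a contraction of $Y_0\to\dots\to Y_{q-1}\to Y_0$, numbered so that $x\in Y_0$. For each odd $t$, pair $r(Y_t)$ with $c(r(Y_t))\in Y_{t+1}$. These pairs and $x$ use exactly one player of each piece. Apply the induction hypothesis to the pieces.

c) If the history is empty, then $Y=\{j\}$ and $j$ accepts only $c(j)$, so the arc is tight. Otherwise, the only acceptance that $\Undo(Y)$ can remove is that of $c(r(Y))$ by $r(Y)$. An arc into $Y$ relies on this acceptance only if it is tight.
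\end{proof}

\begin{lemma}\label{lem:cliques}
At any time there are at most $n\log_2 n$ conflicts, and at most $n(n-1)$ sets of two or more players who are pairwise in conflict.
\end{lemma}
\begin{proof}
The current blossoms and those in their histories form a laminar family. The root of a member is also the root of every smaller member containing it. Let $B_i$ be the largest member with root $i$, and call $j\neq i$ a \emph{superior} of $i$ if $i\in B_j$. In that case $B_i\subsetneq B_j$, since $B_j\subseteq B_i$ would make $i$ the root of $B_j$.

Whenever $B_i\subsetneq B_j$, we have $|B_j|\ge2|B_i|$. Indeed, the contraction that absorbed $B_i$ took its root from another piece, at least as large as $B_i$. The sets $B_j$ containing $i$ form a chain, so $i$ has at most $\log_2 n$ superiors.

Now let $\{i,j\}$ be a conflict. By Lemma~\ref{lem:blossom}a), some member contains both players, and they were not in conflict when the smallest such member was formed. So one of them later advanced as the root of a member containing both, and is a superior of the other. This gives the first bound.

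In a set of pairwise conflicting players, choose $i$ with $|B_i|$ smallest. All the others are superiors of $i$. Hence there are at most $n(2^{\log_2 n}-1)$ such sets.
\end{proof}

\subsection{The Algorithm}
The algorithm declares certain pairs of blossoms joined by a tight arc to be \emph{couples}, and certain blossoms whose root $r$ has $c(r)=r$ to be \emph{retired}. Between stages, all other blossoms are \emph{free}. Initially every blossom is free.

Given an arc $X\to Y$, the subroutine $\Pair(X,Y)$ applies $\Undo(Y)$ until the arc is tight, and then declares $X,Y$ a couple. Whenever $Y$ splits, the subroutine numbers its cycle $Y_0\to\dots\to Y_{q-1}\to Y_0$ so that $X\to Y_0$, calls
\[
\Pair(Y_1,Y_2),\ \Pair(Y_3,Y_4),\ \dots,\ \Pair(Y_{q-2},Y_{q-1}),
\]
and continues with $Y:=Y_0$. By Lemma~\ref{lem:blossom}c) this is well defined. It divides the players of $X\cup Y$ into couples of blossoms and undoes operations only inside $Y$.

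A \emph{stage} maintains a tree of blossoms whose arcs are directed towards one \emph{active} blossom. Tree blossoms at even distance from the active one are \emph{outer}, and the others are \emph{inner}. The invariant is that every inner blossom has exactly one child. Consequently, the arcs from outer to inner blossoms form a perfect matching of the non-active tree blossoms. To \emph{close the tree} means to call $\Pair$ on each of these arcs and end the stage.

The stage starts with a tree consisting of one free blossom. Let $X$ be the active blossom, $r=r(X)$ and $j=c(r)$, and let $Y$ be the blossom containing $j$. We repeatedly execute the first applicable rule.
\begin{enumerate}
\item If $j=r$, retire $X$ and close the tree.
\item If $Y=X$ or $j$ does not want $r$, advance $X$.
\end{enumerate}
In the remaining cases $j$ wants $r$, so $X\to Y$ is an arc and is not tight.
\begin{enumerate}[resume]
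\item If $Y$ is outside the tree and is free or retired, cancel that status, call $\Pair(X,Y)$ and close the tree.
\item If $Y$ is outside the tree and is coupled with $Z$, dissolve the couple and add $X\to Y\to Z$ to the tree. Make $Z$ active.
\item If $Y$ is outer, the tree path from $Y$ to $X$ and the arc $X\to Y$ form an odd cycle. Contract it and make the new blossom active.
\item If $Y$ is inner, remove from the tree the arc leaving $Y$ and add $X\to Y$. The tree is now directed towards $Y$, which has two outer children. While neither of the two tree arcs into $Y$ is tight, apply $\Undo(Y)$. Whenever this splits $Y$, do the following.
\begin{enumerate}[(i)]
\item Number its cycle $Y_0\to\dots\to Y_{q-1}\to Y_0$ so that the two arcs enter $Y_0$ and $Y_{2t}$, where $0\le 2t<q$. This is possible because $q$ is odd.
\item Replace $Y$ in the tree by the path $Y_0\to\dots\to Y_{2t}$, with even indices inner and odd indices outer.
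\item Call $\Pair(Y_{2t+1},Y_{2t+2}),\dots,\Pair(Y_{q-2},Y_{q-1})$. Continue with $Y:=Y_{2t}$, which again has two outer children.
\end{enumerate}
Once one of the two arcs, say $X'\to Y$, is tight, reverse it and make $X'$ active.
\end{enumerate}

\begin{lemma}\label{lem:stage}
A stage preserves the invariant, ends in polynomial time, and reduces the number of free blossoms.
\end{lemma}
\begin{proof}
Rule 2 preserves all tree arcs, since none leaves $X$ and an advance removes no acceptance. In Rule 4, the only child of $Y$ is $X$. In Rule 5, each inner blossom on the cycle has its only child on the cycle. Thus every tree arc entering the cycle comes from an inner blossom, and it becomes an arc into the new active blossom. In Rule 6, the two arcs survive each $\Undo$ by Lemma~\ref{lem:blossom}c). All inner blossoms other than the current $Y$ have one child, and so does $Y$ after the reversal.

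During a stage, a player in an outer blossom stays in an outer blossom. Advances and contractions produce only outer blossoms, and $\Undo$ is never applied to an outer blossom. Hence the stage has at most $n(n-1)$ advances and $n$ contractions. Moreover, each $\Undo$ cancels one of the at most $n^2$ operations present in the histories when the stage began.

Rule 4 increases the number of players in outer blossoms, so it is used at most $n$ times. Each use of Rule 6 performs at least one $\Undo$. Indeed, the new arc into $Y$ is not tight, and neither is the old one, because $c(r(Y))$ lies in the former parent of $Y$ rather than in its child. The stage therefore ends after $O(n^2)$ operations.

At that point all players involved, including those of the starting blossom, lie in coupled or retired blossoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
By Lemma~\ref{lem:stage}, no blossom is free after at most $n$ stages. Pair the two roots of each couple, and leave the root of each retired blossom alone. Pair the remaining players within their blossoms by Lemma~\ref{lem:blossom}b). The resulting partition meets $c$, so the bounds follow from Lemmas~\ref{lem:cut} and~\ref{lem:cliques}.
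\end{proof}

\section{Solving the Core of \W-games with Ties}
For very small $\eps$ a single blocking coalition is too many, and we need an exact algorithm. Trying all partitions takes time $2^{\Theta(n\log n)}$, which is too slow for our purposes.

\begin{theorem}\label{thm:exact}
The core of a \W-game, possibly with ties, can be solved in time $3^n\poly(n)$.
\end{theorem}

Call a conflict-free profile \emph{maximal} if no cutoff can move to the next entry without creating a conflict. Equivalently, for every $i$, either $c(i)=i$ or $c(i)$ wants $i$. For $V\subseteq N$, let $\M(V)$ be the set of maximal profiles on $V$, with all lists restricted to $V$.

\begin{lemma}\label{lem:count}
We have $|\M(V)|\le3^{|V|}$, and $\M(N)$ can be listed in time $3^n\poly(n)$.
\end{lemma}
\begin{proof}
Let $c\in\M(V)$ and $u\in V$, and let $d_u(c)$ be the number of players $i\ne u$ with $c(i)=u$. Move the cutoffs of these players to the next entry and delete $u$. The result is conflict-free. Extend it to a profile $c'\in\M(V\setminus\{u\})$ by moving cutoffs forward according to some fixed rule. A player $i$ with $c(i)\ne u$ does not move, since either $c(i)=i$ or $c(i)$ still wants $i$.

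We claim that $u$, $c'$ and $d=d_u(c)$ determine $c$. Call $i\ne u$ \emph{exposed} if $u$ precedes $c'(i)$ in $L_i$. This happens exactly when, under $c$, either $i$ wants $u$ or $c(i)=u$.

No player preceding $c(u)$ in $L_u$ wants $u$, as $c$ is conflict-free. By maximality, all $d$ players $i\ne u$ with cutoff $u$ precede $c(u)$, and $c(u)$ is either $u$ or exposed. Therefore $c(u)$ is the $(d+1)$-st exposed entry of $L_u$, or $u$ if there is no such entry. The first $d$ exposed entries have cutoff $u$, and $c$ agrees with $c'$ on everyone else. This proves the claim.

Since $\sum_u d_u(c)\le|V|$, we have $\sum_u\max\{2-d_u(c),0\}\ge|V|$. Only $d_u(c)=0$ and $d_u(c)=1$ contribute to the latter sum. Summing over $c$ and using the claim gives
\[
|V|\,|\M(V)|\le\sum_{u\in V}(2+1)\,|\M(V\setminus\{u\})| .
\]
As $|\M(\emptyset)|=1$, the bound follows by induction.

To list $\M(N)$, insert the players one at a time. When inserting $u$, try the reconstruction above for every listed $c'$ and every $d<n$. Keep the results that are maximal conflict-free profiles, and discard duplicates.
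\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Moving cutoffs forward only makes a profile easier to meet. So, by Lemma~\ref{lem:cut}, a partition is in the core if and only if it meets some $c\in\M(N)$. It remains to look for such a partition in polynomial time for each $c$.

Join $i\ne j$ if $v_i(j)\ge v_i(c(i))$ and $v_j(i)\ge v_j(c(j))$. We need a partition of this graph into cliques in which only players with $c(i)=i$ may be alone. Every clique of size at least two splits into edges and triangles. For each player with $c(i)=i$, add two new vertices adjacent only to her and to each other. The task is now to partition all vertices into edges and triangles. In any graph, such a partition can be found, or shown not to exist, in polynomial time~\citep{CHP82,HK84}.
\end{proof}

For each $c$ we could instead compute, by weighted matching, a largest matching that meets it. This finds a maximum weakly stable matching in a roommates instance with ties and incomplete lists, if one exists, in time $3^n\poly(n)$. The bound $9^k\poly(k)$ mentioned in the introduction is the case $n=2k$.

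\section{Stabilizability under Bounded Distributions}\label{sec:pac}
\subsection{The Threshold for \W-games}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\lambda(n)\ge1$ be any function. \W-games, with ties allowed, are efficiently PAC stabilizable under $\lambda(n)$-bounded distributions if and only if
\[
\limsup_{n\to\infty}\frac{\log_2\lambda(n)}n<1 .
\]
If the condition fails, polynomially many samples do not suffice even for games without ties and with unlimited running time.
\end{theorem}

We derive it from an upper and a lower bound on the sample size. The upper bound uses the estimator of \citet{SZ17}, extended to singletons. For $i\ne j$, let $Z_{ij}(S)=v_i(S)$ if $i,j\in S$. Let $Z_{ii}(S)=v_i(S)$ if $S=\{i\}$. In all other cases let $Z_{ij}(S)=-\infty$. Define $v^*_i(j)$ as the maximum of $Z_{ij}$ over the sample. These values define a \W-game $v^*$. The value $-\infty$ causes no difficulty, since our algorithms only compare values.

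\begin{lemma}\label{lem:learn}
We always have $v_i^*(S)\le v_i(S)$ for $i\in S$. If $m\ge\frac{2n^2}\eps\ln\frac{n^2}\delta$, then for any $\D$, with probability at least $1-\delta$, the coalitions whose labels differ in $v$ and $v^*$ have total probability at most $\eps/2$.
\end{lemma}
\begin{proof}
The first claim follows from $Z_{ij}(S)\le v_i(j)$. If $v_i^*(S)<v_i(S)$, then $Z_{ij}(S)>v^*_i(j)$ for some $j$.

Fix $i,j$ and put $\eta=\eps/(2n^2)$. Let $z$ be the largest value of $Z_{ij}$ with $\Pr[Z_{ij}\ge z]>\eta$, so that $\Pr[Z_{ij}>z]\le\eta$. Except with probability at most $e^{-\eta m}\le\delta/n^2$, the sample gives $v_i^*(j)\ge z$, and then $\Pr_{S\sim\D}[Z_{ij}(S)>v_i^*(j)]\le\eta$. Take union bounds over the $n^2$ pairs $(i,j)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Consider \W-games with ties allowed.
\begin{enumerate}[a)]
\item Suppose that $\D$, bounded or not, gives each coalition probability at most $\eps/(2n^2)$. From $m\ge\frac{2n^2}\eps\ln\frac{n^2}\delta$ samples one can compute, in time $\poly(n,m)$, a partition that is $\eps$-stable with probability at least $1-\delta$.
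\item Under $\lambda$-bounded distributions, for all $\eps$ and $\delta$, one can $(\eps,\delta)$-stabilize the game in time $\poly(n,m)+3^n\poly(n)$ from
\[
m\ge\lambda\min\Big\{\frac{2n^2}\eps,\,2^n\Big\}\ln\frac{n^2}\delta
\]
samples.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Apply Theorem~\ref{thm:few} to $v^*$ and return the resulting partition $\pi$. Suppose that $S$ blocks $\pi$ in $v$ and has the same label in $v^*$. Then for all $i\in S$,
\[
v^*_i(S)=v_i(S)>v_i(\pi(i))\ge v^*_i(\pi(i)),
\]
so $S$ is one of the at most $n(n-1)$ coalitions blocking $\pi$ in $v^*$. On the event of Lemma~\ref{lem:learn}, the blocking probability is at most $\frac\eps2+n(n-1)\frac\eps{2n^2}<\eps$.

b) If the sample contains all coalitions of size at most two, we know the game and apply Theorem~\ref{thm:exact}. Otherwise we return the partition from a).

Let $p=\max_S\D(S)>2^{-n}$. If $p\le\eps/(2n^2)$, then $2n^2/\eps<2^n$ and the hypotheses of a) hold. The exact algorithm never errs, so we succeed with probability at least $1-\delta$.

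If $p>\eps/(2n^2)$, every coalition has probability at least $p/\lambda\ge\frac1m\ln\frac{n^2}\delta$. There are at most $n^2$ coalitions of size at most two, so the sample contains all of them with probability at least $1-\delta$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge6$, $\delta<1/2$ and $\eps\le\lambda/(2^n+5\lambda)$. An algorithm that $(\eps,\delta)$-stabilizes all \W-games without ties under all $\lambda$-bounded distributions needs
\[
m\ge\frac\lambda{16}\min\Big\{\frac1\eps,\,2^n\Big\}\ln\frac1{2\delta} .
\]
\end{proposition}
\begin{proof}
We use the familiar pentagon with an empty core; see, e.g., \citet{PE15}. Take players $p_0,\dots,p_4$, indexed modulo $5$, and a player $z$. Group the others into pairs, with at most one player left over. Set
\[
v_{p_i}(p_{i+1})=3,\qquad v_{p_i}(p_{i-1})=2,\qquad v_z(p_0)=3,
\]
and let the members of each additional pair value each other at $3$. Let $v_{p_0}(z)=1$ in $H_0$ and $v_{p_0}(z)=4$ in $H_1$. Being alone is worth $0$. All remaining values are distinct numbers in $(0,1)$, the same in both games. The labels differ only on the four coalitions $S$ with $\{p_0,z\}\subseteq S\subseteq\{p_0,z,p_1,p_4\}$.

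In $H_0$, every partition is blocked by one of the five pairs $\{p_{i-1},p_i\}$. Indeed, if each $p_i$ had value at least $2$, these five players would be divided into adjacent pairs, which is impossible. So some $p_i$ has value less than $2$. Then $\{p_{i-1},p_i\}$ is not a part, so $p_{i-1}$ has value less than $3$, and this pair blocks.

In $H_1$, take $\{p_0,z\}$, $\{p_1,p_2\}$, $\{p_3,p_4\}$, the additional pairs, and the leftover player alone. Everyone except $p_2$, $p_4$ and the leftover player has her best possible value. Players $p_2$ and $p_4$ could improve only together with $p_3$ and $p_0$, respectively, and the leftover player cannot block alone. So this partition is in the core.

Give weight $\lambda$ to the five pairs, weight $1$ to the four distinguishing coalitions, and a common weight $w\in[1,\lambda]$ to all other coalitions. As $w$ varies, the total weight $W$ ranges from $2^n+5\lambda-6$ to $\lambda(2^n-5)+4$. By the assumption on $\eps$, we can choose $w$ so that
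\[
W=\min\{\lambda/\eps,\ \lambda(2^n-5)+4\}\ge\tfrac\lambda2\min\{1/\eps,\,2^n\}.
\]
The normalized weights form a $\lambda$-bounded distribution, under which each of the five pairs has probability at least $\eps$. Hence $H_0$ has no $\eps$-stable partition. Apply Lemma~\ref{lem:two} with $p=4/W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the condition holds, there are constants $C,\gamma>0$ with $\lambda(n)\le C2^{(1-\gamma)n}$ for all $n$. Every coalition then has probability at most $2C2^{-\gamma n}$. For $\eps\ge4Cn^2 2^{-\gamma n}$, use Proposition~\ref{prop:upper}a). For smaller $\eps$ we have $2^n<(4Cn^2/\eps)^{1/\gamma}$. Thus $3^n$ and $C2^{(1-\gamma)n}$ are polynomial in $n$ and $1/\eps$, and Proposition~\ref{prop:upper}b) gives an efficient algorithm.

If the condition fails, then $\lambda':=\min\{\lambda(n),2^n\}=2^{n-o(n)}$ along an infinite sequence of values of $n$. Take $\eps=\lambda'/(6\cdot2^n)$ and $\delta=1/4$. Proposition~\ref{prop:lower}, applied with $\lambda'$, shows that $\Omega(2^n)$ samples are needed. Any polynomial in $n$ and $1/\eps$ is $2^{o(n)}$ along this sequence.
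\end{proof}

\subsection{Barriers for Other Classes}
For Anonymous HGs the obstacle is a lack of information. A uniform sample of subexponential size is unlikely to reveal anything about very large coalitions.

\begin{theorem}\label{thm:anon}
There is a constant $C$ such that the following holds under the uniform distribution, for all large $n$ and $\eps=2^{-Cn^{1/3}}$. Some Anonymous HG has no $\eps$-stable partition, and $(\eps,\frac14)$-stabilizing the class requires $\Omega(2^n)$ samples. In particular, Anonymous HGs are not efficiently PAC stabilizable under the uniform distribution.
\end{theorem}
\begin{proof}
Let $K=\lceil n^{2/3}\rceil$ and $s_t=\lfloor n/2\rfloor+1+t$ for $0\le t<K$, and read indices modulo $K$. Divide the players into classes $N_0,\dots,N_{K-1}$ of size at most $q=\lceil n/K\rceil$. In $H_0$, a player of $N_a$ values size $s_t$ at $1+((t-a)\bmod K)$, and all other sizes at $0$.

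A partition has at most one part whose size is among the $s_t$. Let $s_t$ be that size, with $t$ arbitrary if there is no such part. Every player outside $N_{t+1}$ strictly prefers size $s_{t+1}$ to her current size. So at least $\binom{n-q}{s_{t+1}}$ coalitions block. Now $q=O(n^{1/3})$ and $s_{t+1}=(n-q)/2+O(n^{2/3})$. The standard entropy estimate $\binom{M}{M/2+d}\ge2^{M-4d^2/M}/(M+1)$ therefore gives at least $2^{n-Cn^{1/3}}$ blocking coalitions, for a suitable $C$.

Obtain $H_1$ by letting everyone value size $n$ at $K+1$. Then $\{N\}$ is in the core of $H_1$, and the two games differ only on $N$. Apply Lemma~\ref{lem:two} with $p=1/(2^n-1)$.
\end{proof}

For the remaining two classes we make the computational barrier of \citet{FFKV23a} concrete. \emph{Subgraph Isomorphism} asks, for graphs $G$ and $F$ on $[k]=\{1,\dots,k\}$, whether some permutation of $[k]$ maps every edge of $G$ to an edge of $F$.

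\begin{theorem}\label{thm:additive}
If Additively Separable HGs or Fractional HGs are efficiently PAC stabilizable under the uniform distribution, then Subgraph Isomorphism has a bounded-error randomized algorithm running in time $2^{O(k)}$.
\end{theorem}

We know of no such algorithm. \citet{Cygan17} ruled out deterministic time $2^{o(k\log k)}$ under the Exponential Time Hypothesis, but a refutation of that hypothesis has been announced~\citep{OpenAI26}. We therefore claim only the implication.

\section{Conclusions}
We determined the values of $\lambda$ for which \W-games are efficiently PAC stabilizable, and showed that ties do not change the answer. The polynomial factors in $n$ remain open. In particular, we do not claim that Proposition~\ref{prop:upper}a) is optimal for large $\eps$. For constant $\lambda$ and $\eps$ above order $2^{-n/3}$, the bound of \citet{FFKV23a} for games without ties avoids our factor $n^2$. It would be interesting to know whether every \W-game has a partition with $O(n)$ blocking coalitions, and to settle the Additively Separable and Fractional cases.

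\appendix
\section{Proof of Theorem~\ref{thm:additive}}
Given $G$ and $F$, we construct in polynomial time a game with $n=16k+4$ players whose core is non-empty exactly for yes-instances. This suffices. Under the uniform distribution, a $2^{-n}$-stable partition is in the core. So we can decide the instance in time $2^{O(k)}$ by running the assumed algorithm on simulated samples, with $\eps=2^{-n}$ and $\delta=1/3$.

\paragraph{Safe assignments.}
An \emph{assignment} consists of five permutations $u_1,\dots,u_5$ of $[k]$. A \emph{query} $(t,a,a')$ \emph{holds at} $x\in[k]$ if $u_t(x)\le a$ and $u_{t+1}(x)\le a'$. We use the queries
\begin{align*}
C(t,a)&=(t,a,k-a) &&\text{for } t\in[4],\ a\in[k-1],\\
L(a)&=(1,a,k+1-a),\qquad R(a)=(4,k+1-a,a) &&\text{for } a\in[k].
\end{align*}
A \emph{non-edge} of $F$ is a pair of distinct non-adjacent vertices. An assignment is \emph{safe} if
\begin{enumerate}[(i)]
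\item no $C$-query holds at any vertex, and
\item there are no edge $xy$ of $G$ and non-edge $ab$ of $F$ such that $L(a)$ holds at $x$ and $R(b)$ holds at $y$.
\end{enumerate}
Condition (i) says that $u_t(x)+u_{t+1}(x)\ge k+1$ for all $t$ and $x$, and summing over $x$ forces equality. So it is equivalent to $u_1=u_3=u_5=\sigma$ and $u_2=u_4=k+1-\sigma$ for a permutation $\sigma$. In that case each of $L(a)$ and $R(a)$ holds at $x$ exactly when $\sigma(x)=a$. Thus a safe assignment exists exactly for yes-instances.

\paragraph{The game.}
The players are \emph{readers} $x_t$ and \emph{tokens} $[t,a]$ for $x,a\in[k]$ and \emph{types} $t\in[5]$, one \emph{checker} for each query, and $f_1,f_2,g,p_0,\dots,p_4$. The checker $(t,a,a')$ \emph{serves} the readers of type $t$ at level $a$ and those of type $t+1$ at level $a'$.

The \emph{score} of $i$ in $S$ is $\sum_{j\in S\setminus\{i\}}v_i(j)$. Let $\kappa_s=1$ in the Additively Separable case and $\kappa_s=s/2$ in the Fractional case. Then score $w$ in a coalition of size $s$ is better than score $a$ in a pair exactly when $w>\kappa_sa$. With $B=k+1$, the following table lists the \emph{compatible} pairs and their values.
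\begin{center}\small
\begin{tabular}{@{}llcc@{}}
\toprule
$i$ & $j$ & $v_i(j)$ & $v_j(i)$\\
\midrule
$x_t$ & $[t,a]$ & $a$ & $0$\\
$x_t$ & $x_{t'}$, $t'\ne t$ & $-B$ & $-B$\\
$x_1$ or $x_2$ & $y_4$ or $y_5$, for $xy\in E(G)$ & $-B$ & $-B$\\
reader & $C$-checker serving her at level $\ell$ & $B+\kappa_5\ell+\frac12$ & $-1$\\
reader & $L$- or $R$-checker serving her at level $\ell$ & $3B+\kappa_8\ell+\frac12$ & $-1$\\
reader of type $\ne3$ & $L$- or $R$-checker not serving her & $0$ & $-1$\\
$L(a)$ & $R(b)$, for $ab$ a non-edge of $F$ & $0$ & $0$\\
$C$-checker & $f_1$ & $5$ & $-1$\\
$L$- or $R$-checker & $f_2$ & $5$ & $-1$\\
reader & $f_1$ or $f_2$ & $0$ & $0$\\
checker & $g$ & $0$ & $0$\\
reader & $g$ & $0$ & $5$\\
$f_1$ & $g$ & $3$ & $-5$\\
$f_2$ & $g$ & $3$ & $-15$\\
$p_0$ & $g$ & $3$ & $1$\\
$p_s$ & $p_{s+1}$ (indices modulo $5$) & $2$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Every other value is $-M$, where $M$ exceeds the sum of all positive values. So in a coalition where all scores are non-negative, all pairs are compatible.

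Call the following pairwise compatible coalitions \emph{tests}:
\[
\{x_t,x_{t+1},C(t,a),f_1,g\}\qquad\text{and}\qquad\{x_1,x_2,y_4,y_5,L(a),R(b),f_2,g\},
\]
where $ab$ is a non-edge of $F$, and $x=y$ or $xy\in E(G)$. In a test of size $s$, the checkers and the player $f_1$ or $f_2$ have positive score. Player $g$ has score $5>\kappa_s$, so she prefers the test to $\{g,p_0\}$. A reader served at level $\ell$ has score $\kappa_s\ell+\frac12$. She therefore prefers the test to a pair with a token of value $u$ exactly when $u\le\ell$.

\paragraph{A safe assignment gives a stable partition.}
Pair each $x_t$ with $[t,u_t(x)]$, form $\{g,p_0\}$, $\{p_1,p_2\}$ and $\{p_3,p_4\}$, and leave everyone else alone. In a blocking coalition $S$ all scores are positive, so $S$ is pairwise compatible and contains no token.

A pairwise compatible coalition containing some $p_s$ has size at most two. Players $p_0,p_1,p_3$ are already in their best pairs, and $p_2,p_4$ are compatible only with players among these three. So $S$ contains no $p_s$.

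To obtain a positive score, a reader now needs a checker serving her, a checker needs $f_1$ or $f_2$, these need $g$, and $g$ needs readers. Hence $S$ contains $g$ and exactly one of $f_1,f_2$. Player $g$ needs two readers in the presence of $f_1$ and four in the presence of $f_2$. Readers of the same type are incompatible, and readers of consecutive types are compatible only if they belong to the same vertex. The only compatible pairs of checkers are those of the form $L(a),R(b)$. It follows that $S$ is a test, and its queries hold at the corresponding vertices. This contradicts safety, except for a test of the second kind with $x=y$. There it gives $a=\sigma(x)=b$, which is also impossible.

\paragraph{A stable partition gives a safe assignment.}
Let $\pi$ be in the core, so that all scores in $\pi$ are non-negative. If $\{g,p_0\}\notin\pi$, each $p_s$ is alone or paired with a neighbor on the pentagon. Then some $p_s$ is alone, and $\{p_{s-1},p_s\}$ blocks. Thus $\{g,p_0\}\in\pi$.

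Non-negativity of the scores now shows, in turn, that neither $f_1$ nor $f_2$ is with a checker, that no checker is with a reader, and that no two readers are together. So $f_1$, $f_2$ and the checkers have score $0$, and each reader either has score $0$ or is in a pair with a token. Complete the reader--token pairs arbitrarily to an assignment. If it were not safe, the corresponding test would block $\pi$. \qed

\end{document}
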